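\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,url}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bd}{{\bf d}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Gd}{{\mathcal G}_{\bd}}
\newcommand{\ex}{{\mathbb E}}
\newcommand{\Alg}{\textsc{Repair}}

\title{A short proof that graphs with power-law degrees\\
can be generated uniformly in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao and Wormald proved that a simple graph with a given power-law degree
sequence of exponent at least $2.8811$ can be generated exactly uniformly in
expected time $O(n^{4.081})$, and approximately uniformly in linear time. Their
exact sampler was later made linear, at the price of further complications. We
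obtain all of these guarantees, for every exponent at least $2.8165$, with a
short self-contained proof. Our sampler has one phase and one switching, which
serves for loops and for edges of every multiplicity, whatever the degrees of
their ends.
\end{abstract}

\section{Introduction}\label{sec:intro}

The task in this paper is to draw a uniformly random simple graph with a
prescribed degree sequence $\bd=(d_1,\ldots,d_n)$. Such graphs are a standard
null model for observed networks, whose degrees frequently obey a power law with
exponent $\gamma$ between $2$ and $3$. A few vertices may then have degree far
above $\sqrt n$, and the fast exact samplers known for this case are intricate.
We give one whose description and complete analysis take a few pages.

The classical method is to generate random pairings~\cite{BC,B} until a simple
graph appears, which is efficient only when loops and multiple edges are rare.
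McKay and Wormald~\cite{MW} removed these by switchings, and cancelled the
resulting bias by rejection. Their algorithm applies when $\Delta^4=O(M)$, where
$\Delta$ is the maximum degree and $M$ is the degree sum. Power laws with
$\gamma<3$ lie well outside this range. They were first reached by Gao and
Wormald~\cite{GW}, who worked with the following class.

\begin{definition}\label{def:plib}
Fix constants $\gamma>1$ and $K>0$. A sequence $\bd$ of $n$ positive integers is
\emph{power-law distribution-bounded (plib)} with parameter $\gamma$ if
$|\{j: d_j\ge i\}|\le Kni^{1-\gamma}$ for every $i\ge1$.
\end{definition}

The main theorem of~\cite{GW} provides, for
$\gamma>(21+\sqrt{61})/10\approx2.881$, an exactly uniform sampler whose running
time is $O(n^{4.081})$ in expectation and $O(n^{2.107})$ with high probability.
A companion theorem provides an expected linear-time sampler with total
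variation error $o(1)$. The exact sampler separates heavy from light vertices
and has five phases. The last phase alone uses six types of switching, chosen
with probabilities that solve a system of equations.

Arman, Gao and Wormald~\cite{AGW} introduced incremental relaxation to bring the
expected time down to $O(n)$ for the same $\gamma$. Their power-law algorithm
was corrected and fully specified by Allendorf, Meyer, Penschuck, Tran and
Wormald~\cite{AMPTW}; it keeps the five phases and needs additional switchings.
Recently Riordan and Wormald~\cite{RW} gave a simpler and faster sampler for
regular graphs, by a method which, as they note, appears not to extend to
irregular degrees. A recent preprint~\cite{OAI} announces an exact sampler with
expected polynomial time for all graphical sequences, together with a mixing
time bound of $2n^8$ for the switch chain. That bound is much larger than the
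running times at issue here.

Our algorithm, \Alg, is defined in Sections~\ref{sec:general}
and~\ref{sec:reduction}. Asymptotics are for $n\to\infty$ with $\gamma$ and $K$
fixed. As usual, we charge unit cost for an arithmetic operation on integers of
$O(\log n)$ bits, and for drawing a uniform integer from an interval with such
endpoints.

\begin{thm}\label{thm:main}
Let $\bd$ be a plib sequence with even sum and parameter
$\gamma>2+\sqrt6/3\approx2.8165$. If $n$ is sufficiently large then $\bd$ is
graphical. Whenever $\bd$ is graphical, \Alg\ outputs an exactly uniform simple
graph with degree sequence $\bd$. Its running time is $O(n)$, both in
expectation and with high probability.
\end{thm}

Thus one algorithm meets the guarantees of both samplers in~\cite{GW}, and of
the power-law sampler in~\cite{AGW,AMPTW}, on a larger range of $\gamma$.

The proof uses no result from the papers above, but its ingredients have clear
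sources. The closest in design is Zhao's approximate sampler for
$\Delta^4=o(M)$~\cite{Z}. It removes bad edges one at a time by a three-edge
switching, and it continues to regard the last copy of a multiple edge as bad.
Our classes $\C(R)$ are essentially the ones in Zhao's analysis. For a loop, the
switching is that of~\cite{MW}. Gao and Ohapkin~\cite{GO} used it to estimate
edge probabilities, and we follow their way of counting switchings in terms of
the sum of the largest degrees. Our b-rejection is an instance of incremental
relaxation~\cite{AGW}. Finally, a random decision on whether a multiple edge
leaves a single edge behind occurs in the first phase of~\cite{GW}, where it is
carried out for heavy edges by an inverse switching.

What we add is the observation that these ingredients combine into one exactly
uniform step, and that this step is all that power-law sequences require. To
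reverse the switching that removes $vw$, one picks an edge at $v$, an edge at
$w$, and a third edge. If the vertices involved are allowed to coincide, the
first two choices are unconstrained, so their number is known exactly. Every
constraint falls on the third edge, which is picked from the whole graph and is
nearly always acceptable. By contrast, reversing the double-edge switching
of~\cite{MW,GW} requires a compatible pair of $2$-paths. The number of these
fluctuates when degrees are large, and that is what forces the auxiliary
switchings in~\cite{GW}.

Section~\ref{sec:general} outlines the algorithm and estimates the relevant
parameters of a plib sequence. Section~\ref{sec:reduction} defines and analyses
the step, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Two routine
lemmas are proved in the Appendix.

\section{General description}\label{sec:general}

Order the vertices so that $\Delta=d_1\ge\cdots\ge d_n\ge1$, and put
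\[
M=\sum_{i=1}^n d_i,\qquad M_2=\sum_{i=1}^n d_i(d_i-1),\qquad
J=\sum_{i=1}^{\min\{n,\Delta+1\}}d_i .
\]
Let $\Gd$ be the set of simple graphs on $[n]$ with degree sequence $\bd$. In a
multigraph $H$, a loop contributes $2$ to the degree, and $N_H[u]$ denotes the
set consisting of $u$ and its neighbours. If $H$ has degree sequence $\bd$, then
$|N_H[u]|\le\Delta+1$, so
\begin{equation}\label{eq:J}
\sum_{z\in N_H[u]}d_z\le J\qquad\text{for every vertex }u.
\end{equation}

Let $R$ be a multiset of edges on $[n]$, with loops allowed. We call its members
\emph{bad edges}, and write $G+R$ for the multigraph obtained by adding them to
$G$. Define
\[
\C(R)=\{G\text{ simple}:\ \text{no edge of $G$ occurs in $R$, and $G+R$ has
degree sequence }\bd\}.
\]
In particular, $\C(\emptyset)=\Gd$.

\Alg\ runs independent \emph{rounds} until one of them is not rejected. A round
starts with the pairing model: give each vertex $i$ a set of $d_i$ points, take
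a uniform perfect matching of the $M$ points, and read the matched pairs as the
edges of a multigraph on $[n]$. Let $R_0$ consist of all loops and \emph{all}
copies of every multiple edge, let $r=|R_0|$, and let $G_0$ be the graph formed
by the other edges. Then $G_0\in\C(R_0)$.

The round now makes one \emph{step} for each member of $R_0$, in lexicographic
order. A step, defined in Section~\ref{sec:step}, either rejects the round or
turns the current graph $G\in\C(R)$ into a graph $G'\in\C(R')$, where $R'$ is
$R$ with one copy of its first edge removed. If all $r$ steps are completed, the
current graph lies in $\Gd$ and is output.

\begin{lemma}\label{lem:start}
Conditional on $R_0$, the graph $G_0$ is uniform in $\C(R_0)$.
\end{lemma}

\begin{proof}
Let $R$ be a possible value of $R_0$. The multigraphs giving $R_0=R$ are exactly
the $G+R$ with $G\in\C(R)$. A multigraph with $\ell$ loops and edge
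multiplicities $\mu_{ij}$ arises from
$\prod_i d_i!\big/\big(2^{\ell}\prod_{i\le j}\mu_{ij}!\big)$ pairings, and for
$G+R$ this number does not depend on $G$.
\end{proof}

The number of steps is bounded by a first moment calculation, given in the
Appendix.

\begin{lemma}\label{lem:r}
$\ex\, r=O(1+M_2^2/M^2)$.
\end{lemma}

We will see that a step takes time $O(J)$ and that a round is rejected with
probability $O(J\,\ex\, r/M)$. So the quantity to control is $J\,\ex\, r$, and
this is where the power law enters.

Let $\bd$ be as in Theorem~\ref{thm:main}. Lowering $\gamma$ preserves the plib
property, so we may assume $\gamma<3$. Then $a=1/(\gamma-1)$ satisfies
$1/2<a<3-\sqrt6$. At least $i$ vertices have degree $d_i$ or more, so
$i\le Knd_i^{1-\gamma}$, that is, $d_i\le(Kn/i)^a$. Hence $\Delta=O(n^a)$, and
summing over $i$ gives
\[
n\le M=O(n),\qquad M_2=O(n^{2a}),\qquad J=O(n^a\Delta^{1-a})=O(n^{2a-a^2}).
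\]
Lemma~\ref{lem:r} now yields $\ex\, r=O(n^{4a-2})$, and therefore
\begin{equation}\label{eq:key}
\frac{J\,\ex\, r}{M}=O\big(n^{6a-a^2-3}\big)=O\big(n^{6-(3-a)^2}\big)=o(1).
\end{equation}

\section{Bad edge reduction}\label{sec:reduction}

Fix a nonempty $R$, let $vw$ be its first edge (possibly $v=w$), and let $R'$ be
$R$ with one copy of $vw$ removed. Every graph in $\C(R)$ has $m=M/2-|R|$ edges,
and hence $2m$ \emph{arcs}, an arc being an edge with a direction. In every
graph of $\C(R')$, a vertex $u$ has degree $k_u=d_u-\deg_{R'}(u)$. Put
\[
k=\begin{cases}k_vk_w&\text{if }v\ne w,\\ k_v(k_v-1)&\text{if }v=w.\end{cases}
\]
For $G\in\C(R)$ and $G'\in\C(R')$ we write $H=G+R$ and $H'=G'+R'$.

\subsection{The switching}

\begin{definition}\label{def:switching}
Let $(x,x')$ and $(y,y')$ be arcs of $G\in\C(R)$. The \emph{switching}
$(x,x',y,y')$ deletes $xx'$ and $yy'$ from $G$ and inserts $vx$, $wy$ and
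$x'y'$. It is \emph{valid} if the three inserted edges are distinct and none of
them is a loop or an edge of $H$.
\end{definition}

See Figure~\ref{fig:switching}. We do not require the six vertices to be
distinct.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.6pt},thick]
\foreach \sh in {0,6}{
 \node[dot,label=left:{$v$}] at (\sh,0.5) {};
 \node[dot,label=left:{$w$}] at (\sh,-0.5) {};
 \node[dot,label=above:{$x$}] at (\sh+1.2,0.9) {};
 \node[dot,label=below:{$y$}] at (\sh+1.2,-0.9) {};
 \node[dot,label=right:{$x'$}] at (\sh+2.4,0.5) {};
 \node[dot,label=right:{$y'$}] at (\sh+2.4,-0.5) {};}
\draw[dashed] (0,0.5)--(0,-0.5);
\draw (1.2,0.9)--(2.4,0.5) (1.2,-0.9)--(2.4,-0.5);
\draw[->] (3.6,0)--(4.8,0);
\draw (6,0.5)--(7.2,0.9) (6,-0.5)--(7.2,-0.9) (8.4,0.5)--(8.4,-0.5);
\end{tikzpicture}
\caption{From $H$ to $H'$. The dashed edge is the one that leaves $R$.}
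\label{fig:switching}
\end{figure}

For $G'\in\C(R')$ with edges $vx$ and $wy$, let $B(G',x,y)$ be the set of arcs
of $G'$ that start outside $N_{H'}[x]$ and end outside $N_{H'}[y]$. The graph
$G'$ has $2m+2$ arcs. At most $2J$ of them are excluded, by~\eqref{eq:J}, and
both arcs of $vx$ are excluded. Thus
\begin{equation}\label{eq:B}
2m-2J\le|B(G',x,y)|\le2m.
\end{equation}

\begin{lemma}\label{lem:inverse}
A valid switching produces a graph in $\C(R')$ that does not contain $vw$. Given
any $G'\in\C(R')$ not containing $vw$, a quadruple $(x,x',y,y')$ is a valid
switching from some $G\in\C(R)$ to $G'$ if and only if
\begin{equation}\label{eq:inverse}
vx\text{ and }wy\text{ are distinct edges of }G',\quad\text{and}\quad
(x',y')\in B(G',x,y).
\end{equation}
In that case $G$ is unique.
\end{lemma}

\begin{proof}
Apply a valid switching to $G$, and call the result $G'$. The deleted edges are
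distinct, since otherwise $x'y'$ would be a loop or an edge of $G$. Replacing
$vw,xx',yy'$ by $vx,wy,x'y'$ preserves degrees, so $G'+R'$ has degree sequence
$\bd$. By validity, $G'$ is simple and has no edge in $R$. Hence $G'\in\C(R')$
and $vw\notin G'$. The deleted edges are not loops and occur in neither $G'$ nor
$R'$, so $x'\notin N_{H'}[x]$ and $y'\notin N_{H'}[y]$. This
gives~\eqref{eq:inverse}.

Conversely, let $G'\in\C(R')$ with $vw\notin G'$, so that $G'$ has no edge in
$R$, and assume~\eqref{eq:inverse}. We have $x'y'\ne vx$, because $N_{H'}[x]$
contains $v$ and $x$ but not $x'$. Likewise $x'y'\ne wy$. So $vx,wy,x'y'$ are
three distinct edges of $G'$.

By the definition of $B$, neither $xx'$ nor $yy'$ is a loop or an edge of $H'$.
They are distinct, since otherwise the edge $x'y'$ of $G'$ would be a loop or
equal to $xx'$. Neither equals $vw$, because $G'$ contains $vx$ and $wy$ but no
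loop and not $vw$, which forces $x,y\notin\{v,w\}$. Therefore
\[
G=G'-vx-wy-x'y'+xx'+yy'
\]
lies in $\C(R)$, and none of $vx,wy,x'y'$ occurs in $G+R$. So the switching is
valid on $G$ and produces $G'$. The displayed formula is the only possibility
for $G$.
\end{proof}

\subsection{A step of \Alg}\label{sec:step}

If $m\le J$, the step rejects. Otherwise let
\[
c=\frac{k(2m-2J)}{(2m)^2},\qquad
\theta=\begin{cases}c/(1+c)&\text{if $v\ne w$ and $vw$ does not occur in $R'$,}\\
0&\text{otherwise.}\end{cases}
\]
These numbers depend on $R$ but not on the current graph $G\in\C(R)$. The step
proceeds as follows.
\begin{enumerate}[label=(\roman*),itemsep=0em]
\item With probability $\theta$, keep the bad edge: return $G'=G+vw$ and end the
step.
\item Otherwise choose arcs $(x,x')$ and $(y,y')$ of $G$ independently and
uniformly. If the switching $(x,x',y,y')$ is not valid, reject (an
\emph{f-rejection}). If it is valid, let $G'$ be the graph it produces.
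\item Return $G'$ with probability $(2m-2J)/|B(G',x,y)|$, and otherwise reject
(a \emph{b-rejection}).
\end{enumerate}
The ratio in (iii) lies in $(0,1]$ by~\eqref{eq:B}. Any graph returned lies in
$\C(R')$: in (i) this follows from the definition of $\theta$, and in (iii) from
Lemma~\ref{lem:inverse}.

\subsection{Uniformity}

Let $p(G,G')$ be the probability that the step, started at $G$, returns $G'$.

\begin{lemma}\label{lem:uniform}
If $m>J$, then $\sum_{G\in\C(R)}p(G,G')=(1-\theta)c$ for every $G'\in\C(R')$.
\end{lemma}

\begin{proof}
Suppose that $vw\in G'$. Then $v\ne w$ and $vw$ does not occur in $R'$, so
$\theta=c/(1+c)$. By Lemma~\ref{lem:inverse}, $G'$ can be returned only in (i),
from the graph $G'-vw\in\C(R)$. The sum is thus $\theta$, which equals
$(1-\theta)c$.

Suppose that $vw\notin G'$. Then $G'$ can be returned only in (iii). There are
exactly $k$ choices of $(x,y)$ for which $vx$ and $wy$ are distinct edges of
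$G'$. By Lemma~\ref{lem:inverse}, each extends to exactly $|B(G',x,y)|$ valid
switchings producing $G'$, and this number is positive by~\eqref{eq:B}. The sum
is therefore
\[
\sum_{(x,y)}|B(G',x,y)|\cdot\frac{1-\theta}{(2m)^2}\cdot
\frac{2m-2J}{|B(G',x,y)|}=(1-\theta)c.\qedhere
\]
\end{proof}

\subsection{Probability of a rejection}

\begin{lemma}\label{lem:reject}
Given its initial pairing, a round is rejected with probability at most
$12rJ/M$.
\end{lemma}

\begin{proof}
We first show that a step with $m\ge1$ rejects with probability at most $3J/m$,
whatever the current graph. We may assume $m>J$. Consider the four events
\[
x\in N_H[v],\qquad y\in N_H[w],\qquad y'\in N_H[x'],\qquad y=x
\]
for the arcs chosen in (ii). Each has probability at most $J/(2m)$,
by~\eqref{eq:J} and the independence of the arcs. Suppose that none occurs. Then
none of $vx,wy,x'y'$ is a loop or an edge of $H$. Since $w\in N_H[v]$, we have
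$x\notin\{w,y\}$, so $vx\ne wy$. Since $xx'\in G$ and $x\notin N_H[v]$, we have
$x'\notin\{v,x\}$, so $x'y'\ne vx$. Likewise $x'y'\ne wy$, and the switching is
valid. Hence an f-rejection has probability at most $2J/m$. By~\eqref{eq:B}, a
b-rejection has probability at most $J/m$.

If $r\le M/4$, then $m\ge M/4$ in each of the at most $r$ steps, and the lemma
follows from the union bound. If $r>M/4$, the stated bound exceeds $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent{\bf Uniformity}\smallskip

Consider one round, condition on $R_0$, and let $R_t$ be $R_0$ without its first
$t$ members. We claim that all graphs in $\C(R_t)$ have the same probability of
being reached after $t$ steps. For $t=0$ this is Lemma~\ref{lem:start}. By
Lemma~\ref{lem:uniform}, each step multiplies the common probability by
$(1-\theta)c$, or by $0$ if $m\le J$, so the claim follows by induction.

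Taking $t=r$ and averaging over $R_0$, we see that a round outputs every graph
in $\Gd$ with the same probability. This probability is positive, because the
initial pairing may already give that graph. The rounds are independent, so for
graphical $\bd$ the algorithm terminates with probability $1$ and its output is
uniform.\medskip

\noindent{\bf Running time}\smallskip

By Lemma~\ref{lem:reject} and~\eqref{eq:key}, a round is rejected with
probability at most $12J\,\ex\, r/M=o(1)$. In particular, $\bd$ is graphical for
large $n$. The next lemma, proved in the Appendix, needs only adjacency lists.

\begin{lemma}\label{lem:time}
A round can be carried out in time $O(M+rJ)$.
\end{lemma}

By~\eqref{eq:key}, a round takes expected time $O(M)=O(n)$. Whether a given
round is started depends only on the earlier rounds. So the expected total time
is the expected time of one round multiplied by the expected number of rounds,
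which is $1+o(1)$. Finally, with high probability the first round succeeds and,
by~\eqref{eq:key} and Markov's inequality, has $rJ\le M$. The total time is then
$O(n)$.\qed

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:r}]
We may assume $M\ge4$. A given pair of points is matched with probability
$1/(M-1)$, so the expected number of loops is $M_2/(2(M-1))$. For $i<j$, an edge
$ij$ of multiplicity $\mu_{ij}$ contributes at most $\mu_{ij}(\mu_{ij}-1)$ to
$r$. Two given disjoint pairs of points are both matched with probability
$1/((M-1)(M-3))$, so
\[
\ex\big(\mu_{ij}(\mu_{ij}-1)\big)=\frac{d_i(d_i-1)\,d_j(d_j-1)}{(M-1)(M-3)}.
\]
Summing over $i<j$ and adding the loops gives
\[
\ex\, r\le\frac{M_2}{2(M-1)}+\frac{M_2^2}{2(M-1)(M-3)}
=O\Big(1+\frac{M_2^2}{M^2}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Sorting the degrees by counting sort, computing $J$ and generating the pairing
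take time $O(M)$. So does a radix sort of the edges, which yields $G_0$ and the
ordered list $R_0$.

Store the edges of the current graph $G$ in an array. For each vertex $u$, store
a list of its at most $d_u$ edges in $H$, with the bad ones flagged. A uniform
arc can be drawn from the array in constant time. Computing $k$ and $\theta$,
testing validity and updating the lists involve at most six lists, and take time
$O(\Delta)=O(J)$. The array is updated by appending one edge and, in a
switching, overwriting the two chosen edges.

To compute $|B(G',x,y)|$, mark the vertices of $N_{H'}[x]$ and, separately,
those of $N_{H'}[y]$. Their lists have total length at most $2J$,
by~\eqref{eq:J}. Scan these lists to count the arcs of $G'$ that start in
$N_{H'}[x]$, and the arcs that end in $N_{H'}[y]$ but do not start in
$N_{H'}[x]$. Subtract both counts from $2m+2$ and erase the marks. The
probabilities in (i) and (iii) are ratios of integers of size $O(M^3)$, so each
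is realised exactly by one uniform random integer. Hence a step takes time
$O(J)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMPTW} D.~Allendorf, U.~Meyer, M.~Penschuck, H.~Tran and N.~Wormald,
Engineering uniform sampling of graphs with a prescribed power-law degree
sequence, \emph{Proc.\ ALENEX 2022}; arXiv:2110.15015.

\bibitem{AGW} A.~Arman, P.~Gao and N.~Wormald, Fast uniform generation of random
graphs with given degree sequences, \emph{Random Structures Algorithms} 59
(2021), 291--314.

\bibitem{BC} E.~A.~Bender and E.~R.~Canfield, The asymptotic number of labeled
graphs with given degree sequences, \emph{J.~Combin.\ Theory Ser.~A} 24 (1978),
296--307.

\bibitem{B} B.~Bollob\'as, A probabilistic proof of an asymptotic formula for
the number of labelled regular graphs, \emph{European J.~Combin.} 1 (1980),
311--316.

\bibitem{GO} P.~Gao and Y.~Ohapkin, Subgraph probability of random graphs with
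specified degrees and applications to chromatic number and connectivity,
arXiv:2007.02216.

\bibitem{GW} P.~Gao and N.~Wormald, Uniform generation of random graphs with
power-law degree sequences, \emph{Proc.\ SODA 2018}, 1741--1758;
arXiv:1709.02674.

\bibitem{MW} B.~D.~McKay and N.~C.~Wormald, Uniform generation of random regular
graphs of moderate degree, \emph{J.~Algorithms} 11 (1990), 52--67.

\bibitem{OAI} OpenAI, Polynomial mixing of the switch chain for every graphical
degree sequence, preprint, September 2026, \url{github.com/openai/math}.

\bibitem{RW} O.~Riordan and N.~Wormald, Linear time sampling of regular graphs
via reciprocal rejection, arXiv:2612.44074.

\bibitem{Z} J.~Y.~Zhao, Expand and Contract: Sampling graphs with given degrees
and other combinatorial families, arXiv:1308.6627.

\end{thebibliography}

\end{document}
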